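\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Uu}{\mathcal U}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\e}{\epsilon}
\newcommand{\STU}{\operatorname{STU}}
\newcommand{\SPH}{\operatorname{SPH}}
\newcommand{\ad}{\operatorname{ad}}

\title{Homotopy approximations to spaces of arcs in manifolds, decorated Feynman diagrams, and higher differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Conant identified the antidiagonal of the $E^2$ page of the homotopy spectral sequence for long knots with a space of primitive Feynman diagrams. We compute this antidiagonal, over the integers, for any arc in any compact oriented $3$-manifold, and also for a class of manifolds of higher odd dimension. The answer is a module of connected Feynman diagrams decorated by the fundamental group, with explicit relations coming from spheres, extended by some explicit elements of order two. In dimension three these elements are killed by higher differentials. It follows that the ball is the only irreducible $3$-manifold for which the spectral sequence can collapse on the antidiagonal. For an essential arc in a hyperbolic link exterior, collapse fails even rationally, in every degree from three on.
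\end{abstract}
\maketitle

\section{Introduction}
Let $\operatorname{Emb}(I,M)$ be the space of arcs in a manifold $M$ which agree near their ends with a fixed neat arc $U$. Goodwillie--Weiss calculus approximates it by a tower of spaces,
$$ev_q\colon \operatorname{Emb}(I,M)\to AM_q .$$
When $M$ is $3$-dimensional, the new invariants that appear at each stage are measured by the antidiagonal of the homotopy spectral sequence of the tower.

For a ball, Conant \cite{c} proved the conjecture of Scannell and Sinha \cite{ss} that the $E^2$ terms on this line are rationally the spaces $\A^I_n$ of primitive Feynman diagrams. Lambrechts and Turchin \cite{lt} gave an independent proof, and the integral statement is in \cite{bcks,shi}. Boavida de Brito and Horel \cite{bh} showed that these terms survive to $E^\infty$ rationally, and $p$-locally for $n\le p+1$. For general $M$, Kosanovi\'c \cite{k} identified the $E^1$ terms with trees decorated by $\pi=\pi_1M$, and showed that in dimension three they are realized by knots. The first differential in degree two appears, for $S^1\times D^3$, as the hexagon relation of Budney and Gabai \cite{bg}.

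Our main result computes the $E^2$ terms over $\Z$ for every compact oriented $3$-manifold and every arc. Two new things happen. Spheres in $M$ impose relations. Also, the algebra of decorated diagrams is not commutative, so that trees carry a nontrivial bracket, and this bracket is antisymmetric without being alternating. The squares $[T,T]$ are exactly the difference between $E^2$ and the module of Feynman diagrams.

We then show that the computation does not persist to $E^\infty$. Higher differentials kill the squares, which are nonzero for every irreducible $3$-manifold other than the ball. If the arc crosses an incompressible torus, they can kill elements of infinite order as well. We do not determine the lengths of these differentials, and we do not decide whether the antidiagonal collapses for the ball itself.

Section~\ref{overview} states the results, Section~\ref{pres} presents the module of connected diagrams by trees, and Sections~\ref{etwo} and \ref{einf} treat $E^2$ and $E^\infty$.

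Several ideas come from earlier work. The $\STU^2$ relation and the outline of Section~\ref{etwo} are from \cite{c}. The bracket of trees and its analysis by squares and hexagons are due to Dular \cite{d}, who obtained the rational analogue of Theorem~\ref{alg} for string links by averaging. If the order of legs is forgotten, the squares become the framing relations of Conant, Schneiderman and Teichner \cite{cst}. Tori were used to obstruct finite type invariants of closed knots by Kirk and Livingston \cite{kl}.

\section{An overview of the spectral sequence}\label{overview}
Throughout, $k\ge2$ is even, $M$ is a compact connected oriented $(k+1)$-manifold, and $U\colon I\to M$ is a neat embedding. We assume that $\pi_iM=0$ for $1<i<k$, which is no condition when $k=2$. Fix a lift $\tilde U$ to the universal cover $\tilde M$, and a small half-ball $O$ around $\tilde U(0)$.

We use Sinha's model \cite{s}. A point of $AM_q$ is an \emph{aligned map}: a map from $\Delta^q$ to the compactified space of configurations of $q$ points with unit tangent vectors, taking each face to the corresponding stratum. For $q\geq2$ the tangent vectors do not contribute to $E^1_{-q,*}$, which can be described as follows. Let $\tilde C_q$ be the simply connected space of tuples $(z_1,\dots,z_q)$ in the interior of $\tilde M$ with distinct images in $M$. Then $E^1_{-q,t}\subset\pi_t\tilde C_q$ is the intersection of the kernels of the maps which forget a point, and
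$$d^1=\sum_{l=0}^{q+1}(-1)^l\partial^l .$$
Here $\partial^0$ and $\partial^{q+1}$ add a point near $\tilde U(0)$ and $\tilde U(1)$. The other $\partial^l$ double $z_l$ along a nowhere zero vector field on $M$ which is tangent to $U$.

Forgetting $z_r$ is a fibration with a section. Its fiber $Y_r=\tilde M\setminus\bigcup_{i\ne r}\pi z_i$ is $(k-1)$-connected and has the homotopy type of a $k$-complex, so it is a wedge of $k$-spheres. The group $\pi_kY_r$ is the direct sum of the following two groups.
\begin{itemize}
\item The free abelian group on the classes $x^g_{ir}$, for $i\neq r$ and $g\in\pi$, in which $z_r$ runs over the boundary of a small ball around $gz_i$. We have $x_{ij}^g=-x_{ji}^{g^{-1}}$.
\item A copy of $\pi_kM$. For $\sigma\in\pi_kM$, the class $\sigma^{(r)}$ has $z_r$ running over a representative of $\sigma$ which misses $\pi O$, while the other points stay in $O$.
\end{itemize}
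We extend $x^g_{ij}$ linearly to $g\in\Z\pi$, omit $g$ when it is $1$, and denote the involution of $\Z\pi$ by a bar. Brackets are Samelson products, so all of these classes are odd. By the Hilton--Milnor theorem, $E^1_{-q,t}$ is the sum of the summands of $\pi_tY_r$ indexed by basic words that contain a letter $x^g_{ir}$ for every $i\ne r$. The lowest terms are therefore
$$E^s_n:=E^s_{-(n+1),\,n(k-1)+1},$$
and no differential leaves them. For $k=2$ they form the antidiagonal.

If $\gamma$ is a path between boundary points of $\tilde M$, put $\lambda(\sigma,\gamma)=\sum_{h\in\pi}(\sigma\cdot h\gamma)h$, where a path entering a ball has intersection number $+1$ with its boundary. If $z_r$ runs over $\sigma$, then moving $z_j$ from the start of $\gamma$ to its end changes the class by $x_{jr}^{\lambda(\sigma,\gamma)}$. We write $\lambda(\sigma,g)$ when $\gamma$ goes from $\tilde U(0)$ to $g\tilde U(0)$, and $\lambda(\sigma,U)$ when $\gamma=\tilde U$. Thus on $\pi_k\tilde C_q$,
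\begin{equation}\label{coface}
\partial^l\sigma^{(i)}=\begin{cases}
\sigma^{(i+1)}&l<i\\
\sigma^{(i)}+\sigma^{(i+1)}+x_{i+1,i}^{\delta(\sigma)}&l=i\\
\sigma^{(i)}&i<l\le q\\
\sigma^{(i)}+x_{q+1,i}^{\lambda(\sigma,U)}&l=q+1.
\end{cases}
\end{equation}
The second line, with $q=1$, is the definition of $\delta(\sigma)\in\Z\pi$. It is a form of the Dax invariant.

For the antidiagonal we will need the usual obstruction theory for the tower \cite{bo,s}.

\begin{fact}\label{action}
Let $k=2$ and $q\ge2$, and consider only the components of $AM_q$ in the homotopy class of $U$. The group $E^1_{q-1}$ acts on them by adding a sphere in the interior of $\Delta^q$. The orbits are the fibers of $\pi_0AM_q\to\pi_0AM_{q-1}$, and the stabilizer of $ev_q(U)$ is the kernel of $E^1_{q-1}\to E^\infty_{q-1}$. The tower and the action are natural for inclusions $H\subset M$ of codimension zero submanifolds that meet $U$ in a subarc.
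\end{fact}

The known result for the ball reads as follows.

\begin{theorem}[Conant; Budney, Conant, Koytcheff and Sinha]
If $M$ is a ball, then $E^2_n\otimes\Q\cong\A^I_n\otimes\Q$ for $n\geq 2$. For $k=2$ this holds over $\Z$.
\end{theorem}

In the next section we define a module $\T_n$ of decorated trees, a bracket on these modules, the module $\Pp_n$ of connected decorated Feynman diagrams, and the sphere relations $\SPH$. Here is our main theorem.

\begin{theorem}\label{main}
For $n\ge3$ we have $E^2_n\cong\T_n/\SPH$. The kernel of the resulting surjection
$$E^2_n\to\Pp_n/\SPH$$
is generated by the squares $[T,T]$ of trees of degree $n/2$, and $2[T,T]=0$. This surjection is an isomorphism if $n$ is odd, if $\pi$ is trivial, or after inverting $2$.
\end{theorem}

For a ball there are no sphere relations and $\Pp_n\cong\A^I_n$. The case $n=2$ is described at the end of Section~\ref{etwo}. The other two theorems concern $E^\infty$.

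\begin{theorem}\label{two}
Let $k=2$ and $n\geq3$. The squares vanish in $E^\infty_n$, so that $E^\infty_n$ is a quotient of $\Pp_n/\SPH$. If $M$ is irreducible and is not a ball, and $n$ is even, then they generate an infinite subgroup of $E^2_n$.
\end{theorem}

\begin{theorem}\label{rational}
Let $k=2$. Suppose that the interior of $M$ is hyperbolic of finite volume, and that $U$ is not homotopic rel endpoints into $\partial M$. Then the kernel of $E^2_n\to E^\infty_n$ has infinite rank for every $n\ge3$.
\end{theorem}

\section{A presentation of $\Pp_n$}\label{pres}
A \emph{Feynman diagram over $\pi$} is a vertex-oriented unitrivalent graph whose univalent vertices, the \emph{legs}, lie at distinct points of a directed line. Every component must have a leg. Oriented edges are labeled by elements of $\pi$. Reversing an edge inverts its label, and the labels of the three edges leaving a trivalent vertex may be multiplied on the left by a common element. The degree is half the number of vertices.

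A tree of degree $n$ has $n+1$ legs, which we number along the line. Its labels amount to \emph{decorations} $g_1,\dots,g_{n+1}\in\pi$, defined up to a common left factor, where $g_i^{-1}g_j$ is the product of the labels from leg $i$ to leg $j$.

We describe local pictures by words. Thus $ab$ stands for two adjacent legs, and $[a,b]$ for a single leg, with label $1$, that branches into $a$ and $b$. The STU relation is $[a,b]=ab-ba$. The AS and IHX relations are antisymmetry and the Jacobi identity, the latter at an edge labeled $1$.

\begin{definition}
\noindent\begin{enumerate}
\item $\A$ is the $\Z$-module of Feynman diagrams over $\pi$ modulo AS, IHX and STU. It is an algebra under juxtaposition. $\Pp_n\subset\A$ is the span of the connected graphs of degree $n$.
\item A \emph{template} is a diagram $\Gamma$ with exactly one cycle, together with two legs $a,b$ adjacent to that cycle. Let $\Gamma^a$ be the difference of two forests given by STU at $a$. The $\STU^2$ relation is $\Gamma^a=\Gamma^b$.
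\item $\T_n$ is the module of trees of degree $n$ modulo AS, IHX and $\STU^2$, and $\T=\bigoplus_n\T_n$.
\item Let $T$ be a tree, $j$ a leg, $p$ a position on the line, and $h\in\pi$. Form $T^h_{j,p}$ by replacing $j$ with $[c,j]$, where $c$ is a new edge ending in a leg at $p$, and $g_p^{-1}g_j=h$. Extend linearly in $h$. The relations $\SPH$ are
$$\sum_{j\ne i}\Big(T_{j,i+}^{\lambda(\sigma,g_j^{-1})}-T_{j,i-}^{\lambda(\sigma,g_j^{-1})}\Big)+T_{i,i-}^{\delta(\sigma)}+T_{i,i+}^{\overline{\delta(\sigma)}}=T_{i,\infty}^{\overline{\lambda(\sigma,U)}} .$$
Here $\sigma\in\pi_kM$, $i$ is a leg of $T$, and the decorations are normalized by $g_i=1$. The positions $i-$, $i+$ and $\infty$ are just before $i$, just after $i$, and after all the legs.
\end{enumerate}
\end{definition}

The map $\T_n\to\Pp_n$ is onto. Indeed, take a shortest path from a leg to a cycle. IHX at its last edge brings the leg closer to the cycle, and once the leg is adjacent, STU opens the cycle without disconnecting the graph.

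An \emph{exchange} $F\to F'$ replaces $ab$ by $ba$ in a forest, where $a$ and $b$ lie on different trees. Its \emph{join} is the forest $J$ with $[a,b]$ in that place. We will define $[S,T]\in\T$ to be the sum of the joins along a sequence of exchanges from $ST$ to $TS$.

\begin{theorem}\label{alg}
This bracket is well-defined and antisymmetric, and it satisfies the Jacobi identity. Let $\Ll$ be the quotient of $\T$ by the span of the squares $[T,T]$ of trees. Then $\Ll$ is a Lie ring, $\A$ is its enveloping algebra $\Uu(\Ll)$, and $\Ll_n\cong\Pp_n$.
\end{theorem}

\begin{proof}
We will construct an inverse $\Psi$ to the evident map $\Uu(\Ll)\to\A$ by pulling the trees of a forest apart and recording the joins. The first two claims show that such a procedure is consistent. They are used once for the bracket and once for $\Psi$.

Fix trees $T_1,\dots,T_l$, and consider the connected graph whose vertices are the ways of shuffling their legs and whose edges are the exchanges.

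\begin{claim}\label{cycles}
Let $\phi$ be a function, with values in an abelian group, on the forests obtained from these shuffles by one or two joins. Suppose that $\phi$ respects AS, IHX and $\STU^2$, and that $\phi(F)-\phi(F')=\phi(J)$ for every exchange between once-joined forests. Then the sum of $\phi$ over the joins of any closed path is zero.
\end{claim}
\begin{proof}
Direct each exchange so that it moves the tree of smaller index to the left. Every maximal directed path ends at $T_1\cdots T_l$. Two exchanges leaving the same vertex either occur at disjoint places, and span a square, or involve three adjacent legs of three different trees, and span a hexagon. By induction on the number of inversions, squares and hexagons generate all closed paths.

If both exchanges of a square involve the same two trees, its four joins form an $\STU^2$ relator. Otherwise the joins of opposite sides differ by an exchange, and the two pairs of sides contribute the twice-joined forest with opposite signs. The joins of a hexagon are
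$$[a,b]c-c[a,b]+b[a,c]-[a,c]b+[b,c]a-a[b,c].$$
This has the same value under $\phi$ as $[[a,b],c]+[b,[a,c]]+[[b,c],a]$, which is an IHX relator.
\end{proof}

\begin{claim}\label{slide}
Transpose two adjacent legs on different components of a template $\Gamma$, and make the corresponding exchanges in the four terms of $\Gamma^a-\Gamma^b$. Modulo AS and IHX, the signed sum of the joins is a sum of $\STU^2$ relators.
\end{claim}
\begin{proof}
This is clear unless a leg $c$ passes $a$ or $b$. Say it passes $a=[a_1,a_2]$. Let $\Gamma_1$ and $\Gamma_2$ be the templates with $[[c,a_1],a_2]$ and $[a_1,[c,a_2]]$ in place of $ca$. The joins from $\Gamma^a$ are
$$[c,a_1]a_2+a_1[c,a_2]-[c,a_2]a_1-a_2[c,a_1]=\Gamma_1^a+\Gamma_2^a.$$
The joins from $\Gamma^b$ contain $[c,[a_1,a_2]]$, so they add up to $\Gamma_1^b+\Gamma_2^b$ by IHX.
\end{proof}

\begin{claim}
The bracket is well-defined and antisymmetric, and it satisfies the Jacobi identity.
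\end{claim}
\begin{proof}
Let $F$ be a forest with an ordered pair of components $S,S'$. Define $\phi(F)\in\T$ as the sum of the joins along a path from $F$ to $SS'$. By Claim~\ref{cycles} with $l=2$, the path does not matter. Clearly $\phi$ respects AS and IHX. By Claim~\ref{slide}, its value on an $\STU^2$ relator does not change when the two components of the template are pulled apart, and then the value is zero. So $[S,S']=\phi(SS')-\phi(S'S)$ is well-defined on $\T$, and is antisymmetric.

Now take three trees. Order the components of a once-joined forest by putting the one that contains $T_1$ first, and let $\phi$ of a tree be its class in $\T$. Apply Claim~\ref{cycles} to a closed path through the six products of $T_1,T_2,T_3$. The steps $T_1T_2T_3\to T_2T_1T_3$ and $T_3T_2T_1\to T_3T_1T_2$ together contribute $[[T_1,T_2],T_3]$. The other four steps give the other two terms of the Jacobi identity.
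\end{proof}

It follows that $x\mapsto[x,x]$ is additive, and that its values are central and killed by $2$. So $\Ll$ is a Lie ring. By STU, there is an algebra map $\Phi\colon\Uu(\Ll)\to\A$. It is onto, since forests span $\A$ and exchanges express a forest in terms of products of trees.

\begin{claim}
There is a function $\Psi$ from forests to $\Uu(\Ll)$ which sends a product of trees to the same product, respects AS, IHX and $\STU^2$, and satisfies $\Psi(F)-\Psi(F')=\Psi(J)$ for every exchange.
\end{claim}
\begin{proof}
Use induction on the number of components. Number the components of $F$ as $T_1,\dots,T_l$, and put
$$\Psi(F)=T_1\cdots T_l+\sum\Psi(J),$$
summing over the joins along a path from $F$ to the forest $T_1\cdots T_l$. The path does not matter, by Claim~\ref{cycles}. If two consecutive indices are transposed, the additional joins contribute $T_1\cdots[T_i,T_{i+1}]\cdots T_l$, which makes up for the change in the first term. So the numbering does not matter either. The exchange rule, AS and IHX are immediate. For $\STU^2$, Claim~\ref{slide} lets us assume that the template is a product of connected diagrams. Then $\Psi$ of the relator is a product with a factor that is zero in $\T$.
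\end{proof}

By Lemma~\ref{loops} in the appendix, $\Psi$ extends to $\A$. As $\Psi\circ\Phi=\operatorname{Id}$, the map $\Phi$ is an isomorphism. Finally, every Lie ring embeds in its enveloping algebra, by Lazard's form of the Poincar\'e--Birkhoff--Witt theorem \cite{la}. Hence $\Ll_n\cong\Pp_n$.
\end{proof}

Suppose that $\pi$ is trivial. When one leg passes all the legs of another tree, the joins add up to zero by IHX. So the bracket vanishes, $\A$ is the symmetric algebra on $\T$, and $\T_n\cong\Pp_n\cong\A^I_n$, as in \cite{c}. In general the squares have the following form.

\begin{fact}\label{square}
Let $T$ have $q$ legs, and interleave two copies of it as $11'22'\cdots qq'$. Exchange the pairs $ii'$ one after another, with joins $J_1,\dots,J_q$. Then $[T,T]=J_1+\dots+J_q$.
\end{fact}
\begin{proof}
Go from $TT'$ to $11'\cdots qq'$, then to $1'1\cdots q'q$, and then to $T'T$ by retracing the first part with the two copies interchanged. The joins of the first and last parts cancel.
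\end{proof}

\begin{proposition}\label{nonzero}
If $\pi$ is nontrivial and torsion-free, then the squares generate an infinite subgroup of $\T_{2m}$ for every $m\geq1$.
\end{proposition}
\begin{proof}
Choose distinct $g_1,\dots,g_{m+1}\in\pi$. No nontrivial left translation preserves this set. Let $L'$ be the free quasi-Lie ring on the letters $g_2,\dots,g_{m+1}$, in which only antisymmetry and the Jacobi identity are imposed. Define $\T_{2m}\to L'$ as follows. If, after a translation, the decorations of a tree consist of $g_1$ once and each other $g_i$ twice, read the tree as a bracket rooted at $g_1$. Send all other trees to zero. This ignores the order of the legs, so it respects $\STU^2$.

Let $T$ have decorations $g_1,\dots,g_{m+1}$. In Fact~\ref{square} only $J_1$ has nonzero image, namely $[w,w]$ for a multilinear monomial $w$. Levine \cite{le} proved that $w\mapsto[w,w]$ is an injection from the free Lie ring modulo $2$ into $L'$. So the image of $[T,T]$ is nonzero. The square of a tree whose set of decorations is not a translate of ours has image zero, and there are infinitely many such sets up to translation.
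\end{proof}

\section{Relation to $E^2$}\label{etwo}
To keep track of signs, we tensor the graded Lie algebra $\pi_*\Omega\tilde C_q$ with an exterior algebra on odd generators $\e_1,\dots,\e_q$.

\begin{definition}
Let $T$ be a tree whose legs are placed at distinct indices in $\{1,\dots,q\}$. Choose a leg $r$ as root and normalize so that $g_r=1$. Let $T_r$ be the bracket described by $T$ in the even elements $\e_ix_{ir}^{g_i}$, and put $\langle T\rangle=\e_rT_r$. We call the coefficient of the increasing product of the $\e_i$ in $\langle T\rangle$ the \emph{tree class} $\nabla(T)$.
\end{definition}

\begin{lemma}\label{root}
$\langle T\rangle$ does not depend on the root.
\end{lemma}
\begin{proof}
The deck transformation $z_i\mapsto g_i^{-1}z_i$ carries the undecorated class to the decorated one, for every root. So we may assume that all $g_i=1$. Given two legs $r$ and $s$, we may also assume by IHX that every other leg is adjacent to the path between them. Then $T_r=\ad(a_1)\cdots\ad(a_l)\,\e_sx_{sr}$, where each $a_j$ is some $\e_ix_{ir}$. Let $b_j$ be the corresponding $\e_ix_{is}$. The standard relations for configurations in a ball give $[a_j+b_j,x_{sr}]=0$, and $[a_i,b_j]=0$ for $i\ne j$. Since $\e_r\e_sx_{sr}=\e_s\e_rx_{rs}$, we get
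$$\e_rT_r=(-1)^l\e_s\ad(b_l)\cdots\ad(b_1)\,\e_rx_{rs}=\e_sT_s.\qedhere$$
\end{proof}

By the Hilton--Milnor description, $\nabla$ is an isomorphism from the trees of degree $n$ modulo AS and IHX onto $E^1_n$; compare \cite{k}. It remains to find the image of $d^1$.

\begin{proposition}\label{gens}
For $n\geq2$, the group $E^1_{-n,n(k-1)+1}$ is generated by the following classes.
\begin{enumerate}
\item[(a)] $[c_1,c_2]$, for tree classes $c_1,c_2$ which together use all $n$ indices and have exactly two in common.
\item[(b)] $c\circ\alpha$, for a tree class $c$ on all $n$ indices and $\alpha\in\pi_{n(k-1)+1}S^{(n-1)(k-1)+1}$.
\item[(c)] $[\sigma^{(i)},c]$, for a tree class $c$ on all $n$ indices and $\sigma\in\pi_kM$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $S$ be the span of (a) and (b). It is invariant under deck transformations. In $Y_r$, a contributing basic word has length $n-1$ or $n$. Those of length $n-1$ give (b). A word of length $n$ in the $x_{ir}^g$ has one repeated index $i$. By the Jacobi identity it is a sum of brackets with one occurrence of $i$ on each side, so it lies in $S$.

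Take $r=n$. The remaining words contain one letter $\sigma^{(n)}$. They are spanned by tree classes in which one letter $x^g_{in}$ has been replaced by $[\sigma^{(n)},x^g_{in}]$. A deck transformation takes a class $\sigma^{(i)}$ to another class of this form, plus a combination of the $x^h_{ji}$. So, working modulo $S$, it suffices to treat undecorated trees.

For $j\ne i,n$ we have $[\sigma^{(i)},x_{jn}]=0$, because the supports are disjoint. Next, consider the map from the unit tangent bundle of $\tilde M\setminus\pi O$ which places $z_i$ and $z_n$ close together. It takes the fiber to $x_{in}$, and a lift of $\sigma$ to $\sigma^{(i)}+\sigma^{(n)}$ plus a combination of the $x_{in}^h$. The bracket of the lift with the fiber comes from the fiber. Hence $[\sigma^{(i)}+\sigma^{(n)},x_{in}]$ comes from the wedge of the spheres $x^h_{in}$. It follows that our word is congruent to $\pm[\sigma^{(i)},c]$ modulo $S$.
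\end{proof}

\begin{proposition}\label{image}
For $n\ge2$, the images under $d^1$ of the classes (a) are, up to sign, the $\STU^2$ relators, and those of the classes (c) are the $\SPH$ relators. For $n\ge3$ the classes (b) have image zero.
\end{proposition}
\begin{proof}
Let $\iota_l$ renumber the indices in order so as to omit $l$. On tree classes, $\partial^0=\iota_1$ and $\partial^{n+1}=\iota_{n+1}$. For $1\le l\le n$, we have $\partial^lc=\iota_lc=\iota_{l+1}c$ if $c$ does not use $l$. If it does, then $\partial^lc=\iota_lc+\iota_{l+1}c$, as one sees by choosing a root other than $l$.

{\bf Case (a).} Let $r,s$ be the common indices of the two trees $T^1,T^2$. Joining their legs at both $r$ and $s$ gives a template $\Gamma$, and every connected template arises in this way. The terms $\iota_l[c_1,c_2]$ cancel in the alternating sum, leaving
$$d^1[c_1,c_2]=\sum_{l=r,s}(-1)^l\big([\iota_lc_1,\iota_{l+1}c_2]+[\iota_{l+1}c_1,\iota_lc_2]\big).$$
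To find the signs, note that if $\e_1\cdots\e_nw=\e_lu$ with $u$ free of $\e_l$, then
$$\e_1\cdots\e_{n+1}(-1)^{l-1}\partial^lw=\e_l\e_{l+1}\partial^lu,$$
where $\partial^l$ also renumbers the $\e_i$. Write $\langle T^j\rangle=\e_r\e_su_j$, so that $u_j$ is odd, and apply this rule to $\e_r\e_s[u_1,u_2]$ with $l=s$. Let a prime or a double prime indicate that the leg $s$ is placed at $s$ or at $s+1$. The two surviving terms are
$$-\e_r\e_s\e_{s+1}\big([u_1',u_2'']+[u_1'',u_2']\big)=\e_r[\e_su_1',\e_{s+1}u_2'']-\e_r[\e_{s+1}u_1'',\e_su_2']=\langle\Gamma^s\rangle .$$
Interchanging $r$ and $s$ changes the signs of $u_1$, $u_2$ and $\e_r\e_s$. So $l=r$ contributes $-\langle\Gamma^r\rangle$, as required.

{\bf Case (b).} For $n\ge3$ the class $\alpha$ is a suspension, by Freudenthal's theorem. So $d^1(c\circ\alpha)=(d^1c)\circ\alpha=0$.

{\bf Case (c).} Let $c=\nabla(T)$, with $g_i=1$. Regrouping the alternating sum gives
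$$d^1[\sigma^{(i)},c]=\sum_{p=1}^{n+1}(-1)^p\big[\partial^p\sigma^{(i)}-\partial^{p-1}\sigma^{(i)},\iota_pc\big].$$
By \eqref{coface}, the difference inside the bracket receives
$$\sigma^{(i)}+x_{i+1,i}^{\delta(\sigma)}\ \text{ at }p=i,\qquad
-\sigma^{(i+1)}+x_{i,i+1}^{\overline{\delta(\sigma)}}\ \text{ at }p=i+1,\qquad
-x_{i,n+1}^{\overline{\lambda(\sigma,U)}}\ \text{ at }p=n+1,$$
and nothing else. Continue to write $j$ for the index that carries leg $j$. The class $\iota_pc$ is supported where $z_j\in g_j^{-1}O$. So it commutes with the class in which $z_p$ runs over $\sigma$ while the $z_j$ stay there. That is,
$$[\sigma^{(p)},\iota_pc]=-\sum_{j\neq i}\big[x_{jp}^{\lambda(\sigma,g_j^{-1})},\iota_pc\big].$$
Finally, rooting at $j$ gives $\langle T_{j,p}^h\rangle=-[\e_px^h_{jp},\langle \iota_pT\rangle]$, so that $(-1)^p[x_{jp}^h,\iota_pc]=(-1)^n\nabla(T^h_{j,p})$. Substituting, we obtain $(-1)^n$ times the $\SPH$ relator.
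\end{proof}

Together with Theorem~\ref{alg}, these two propositions prove Theorem~\ref{main}.

When $n=2$, Hilton's formula $(a+b)\circ\alpha=a\circ\alpha+b\circ\alpha\pm H(\alpha)[a,b]$ applies in Case (b). The calculation of Case (a) and Fact~\ref{square} then give $d^1(\nabla(T)\circ\alpha)=H(\alpha)[T,T]$ in $\T_2$. So the only change is that the squares already vanish in $E^2_2$ when there is an element of Hopf invariant one.

\section{Relation to $E^\infty$}\label{einf}
From now on $k=2$. We will find elements of the stabilizer in Fact~\ref{action} by modifying actual arcs.

Let $K$ be an arc homotopic to $U$, and let $D$ be a disk. An \emph{adapted ball} is an oriented embedding of $D\times I$ in $M$ which meets $K$ exactly in $q$ upward strands $P_i\times I$, numbered in order along $K$. A lift of the ball has its $i$th strand on some $g_i\tilde K$, and this defines decorations $g_i$. Any decorations can be obtained by thickening a star-shaped graph.

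Let $\beta$ be a Brunnian pure braid on the strands, meaning that deleting any strand makes it trivial. Let $K^\beta$ be the result of inserting it in the ball. For each $r$, the braid $\beta$ lies in the free group $G_r$ of motions of $P_r$, generated by positive lassos $m_i$ around the other points. Every nonconstant term of its Magnus expansion involves all the letters. So $\beta$ lies in the $(q-1)$st term of the lower central series of $G_r$, and its class modulo the next term is a multilinear Lie element. We read this as a combination $\tau(\beta)$ of decorated trees rooted at $r$.

The combination $\tau(\beta)$ does not depend on $r$. Indeed, the graded Lie ring of $G_r$ embeds in that of the pure braid group \cite{fr}, where the calculation of Lemma~\ref{root} applies without the $\e_i$.

The first part of the next lemma is a braid version of Kosanovi\'c's theorem on gropes \cite{k}. We prove it because we need the signs. The end of the proof uses Koschorke's link map \cite{ko}.

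\begin{lemma}\label{braid}
\noindent\begin{enumerate}
\item $ev_q(K^\beta)=\pm\nabla\tau(\beta)\cdot ev_q(K)$ in $\pi_0AM_q$, with a sign that depends only on $q$.
\item Insert Brunnian braids in two disjoint adapted balls with $q$ and $q'$ strands, and let $N<q+q'$. The class of the result in $\pi_0AM_N$ is unchanged if the two balls are moved through adapted balls to another disjoint position. They may pass through each other on the way, provided that their strands stay disjoint.
\end{enumerate}
\end{lemma}
\begin{proof}
Regard $\beta$ as a loop in $G_q$ which is constant outside the middle third of $I$. There is a family of such loops $\beta_s$ in $D$, for $s\in[0,1]^{q-1}$, with these properties: $\beta_{(1,\dots,1)}=\beta$, the loop $\beta_s$ avoids $P_i$ if $s_i=1$, and it is constant if some $s_i=0$. The family exists on the edges of the cube since $\beta$ is Brunnian. It extends over the higher faces since punctured disks are aspherical. Let $K_s$ be the immersed arc obtained by replacing the last strand with the graph of $\beta_s$.

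Choose bump functions $\chi_i$ supported on the $i$th strand and equal to $1$ on its middle third. For $\mathbf t\in\Delta^N$ put $s_i(\mathbf t)=\max_j\chi_i(t_j)$. Then $K_s$ is injective on $\{t_1,\dots,t_N\}$ whenever $s\ge s(\mathbf t)$. So $ev_N(K^\beta)$ is homotopic through aligned maps to $\mathbf t\mapsto K_{s(\mathbf t)}(\mathbf t)$. This map agrees with $ev_N(K)$ unless every strand contains some $t_j$.

Do this for two balls at once. If $N<q+q'$, then at each $\mathbf t$ at most one of them alters the configuration. So the formula still defines an aligned map when the balls intersect, which proves (2).

For (1), take $N=q$. The two aligned maps differ only on the cube where each $t_i$ is on the $i$th strand, and there only in the last point. We must compute the difference class $\xi$. It is the translate by $(g_i^{-1})$ of the corresponding class for a standard ball in $\mathbb R^3$, so we work there.

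Close up the first $q-1$ strands to circles bounding disjoint disks which miss the last strand, in such a way that $m_i$ meets only the $i$th disk. Let the $i$th point run around the $i$th circle. The complements of these points form a bundle over a torus, with fiber $Y\simeq\bigvee S^2$. Trivialize it by diffeomorphisms of which the $i$th is supported near the $i$th disk and depends only on the $i$th coordinate. Loops in the complement of the circles now give a homomorphism
$$G_q\to[(S^1)^{q-1},\Omega Y].$$
It sends $m_i$ to the $i$th projection followed by $\pm x_{iq}$, with a sign independent of $i$.

In the target, commutators of weight $q$ vanish. A multilinear commutator of the $m_i$ goes to the corresponding Samelson product, composed with the collapse onto the top cell and multiplied by the sign of the permutation in which the letters occur \cite[Chapter X]{w}. Up to a constant, this is the sign produced by the $\e_i$. So $\beta$ goes to $\pm\nabla\tau(\beta)$ composed with the collapse. On the other hand, replacing $\beta$ by $\beta_{s(\mathbf t)}$ deforms its image into $\pm\xi$ composed with the collapse. Composition with the collapse is injective, because the top cell splits off after one suspension.
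\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
Let $T$ have $q$ legs, with $n=2q-2$. Choose an adapted ball for $U$ and an iterated commutator $\beta$ with $\tau(\beta)=T$. Insert $\beta$ in the lower part $B$ of the ball and $\beta'=\beta^{-1}$ in the upper part $B'$. The resulting arc is isotopic to $U$, and the strands of $B$ and $B'$ are interleaved as $11'\cdots qq'$.

We exchange the pairs $ii'$ in turn. A regular neighborhood of $B$, $B'$ and the subarc between the strands $i$ and $i'$ is an adapted ball with $2q-1$ strands. In it, $B$ and $B'$ lie at different heights over two subdisks that share one marked point. Interchange their heights. This exchanges $i$ and $i'$, and replaces $\beta\beta'$ by $\beta'\beta$. The commutator of $\beta$ and $\beta'$ is Brunnian. Using the shared strand as root, we see that its tree is $-J_i$, in the notation of Fact~\ref{square}. So by Lemma~\ref{braid}(1), the $q$ exchanges together change $ev_{n+1}$ by the action of $\pm[T,T]$.

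Each ball has only been moved through adapted balls. So we can now move $B$ to the upper part of the original ball and $B'$ to the lower part. By sliding along $U$ we can keep their strands in the order $1'1\cdots q'q$ throughout. The result is again isotopic to $U$, and $ev_{n+1}$ has not changed, by Lemma~\ref{braid}(2). Thus $[T,T]$ stabilizes $ev_{n+1}(U)$, and it vanishes in $E^\infty_n$.

If $M$ is irreducible and is not a ball, then it is aspherical, and $\pi$ is nontrivial and torsion-free. So $E^2_n=\T_n$, and Proposition~\ref{nonzero} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rational}]
Again $E^2_n=\T_n$. We will take a relation that holds near a punctured torus, and find what it becomes when the punctures are filled in.

Let $A\cong\Z^2$ be the group of the boundary torus containing $U(0)$. Choose $\gamma\in\pi\setminus A$ and put $A'=\gamma^{-1}A\gamma$. Peripheral subgroups are malnormal, so $A\cap A'=1$. A parallel copy of the torus meets $U$ once near its start, and possibly once near its end. Puncture it at these points, and let $\mu_0$ and possibly $\mu_1$ be the positive meridians. Join the punctured torus by a path to a short subarc in the middle of $U$, and let $H$ be a regular neighborhood of the union. We choose the path so that the free group $\pi_1H$ maps onto $A'$. The kernel is normally generated by the meridians.

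Let $T$ be a tree of degree $n-1$ over $\pi_1H$, with a chosen oriented edge, and let $\mu$ be a conjugate of $\mu_0$ or $\mu_1$. Form $T'$ by multiplying the label of the edge on the left by $\mu$. Form a tree $T^+$ of degree $n$ over $\pi$ by replacing the branch $b$ which begins with that edge by $[c,b]$. Here $c$ is a new edge which follows the tail of the lasso $\mu$ and ends on $U$ at the puncture.

\begin{claim}\label{move}
Suppose that a sum $\sum\pm(T'-T)$ is zero in the module $\T_{n-1}$ over $\pi_1H$. Then in $E^\infty_n$ the sum $\sum\pm T^+$ equals a combination of trees with all decorations in $A'$.
\end{claim}
\begin{proof}
Let $K$ agree with $U$ outside $H$ and be homotopic to it inside. Root $T$ so that the chosen edge points away from the root. Take an adapted ball in $H$ with the decorations of $T$, and let $\beta$ be the iterated commutator of the shape of $T$. Add an arm to the ball that follows the tail of $\mu$ and picks up the piece of $U$ in the puncture as an extra strand. Place its lasso $m_0$ immediately before the lassos of the legs of $b$. Let $\beta'$ be obtained from $\beta$ by conjugating those lassos by $m_0$.

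Both systems of lassos span disks that miss the extra point. So inserting $\beta^{-1}\beta'$ amounts to two insertions inside $H$, with trees $-T$ and $T'$. In $M$, the braid $\beta^{-1}\beta'$ is Brunnian on $n+1$ strands, and its tree is $T^+$. By Lemma~\ref{braid}(1), the insertion changes $ev_n$ in $H$ by $T'-T$, and it changes $ev_{n+1}$ in $M$ by $T^+$, up to fixed signs.

Starting from $U$, make one insertion for each term of the sum, using the inverse braid for a minus sign. By Proposition~\ref{image} and Fact~\ref{action}, the final arc has the same $ev_n$ as $U$ in $H$. So its $ev_{n+1}$ in $H$ differs from that of $U$ by the action of trees over $\pi_1H$. Map this equation to $M$ and compare.
\end{proof}

Next we find such a sum. Take a theta graph with edges $e_1,e_2,e_3$ from $v$ to $v'$, labeled $h_1,h_2$ and $h_3=1$, where $h_1,h_2\in\pi_1H$ have linearly independent images in $A'$. Attach a single leg to $e_i$ by a tail containing a chain of $n-3$ bigons, with all labels $1$. Call the result $\Theta_i$ if the tail is attached before the label $h_i$, and $\Theta_i'$ if it is attached after it. These diagrams have degree $n-1$. By IHX at $v$ and at $v'$,
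\begin{equation}\label{theta}
\sum_i\Theta_i=0=\sum_i\Theta_i'.
\end{equation}
Normalize both halves of $e_i$ to have label $1$. The label of $e_j$ becomes $h_jh_i^{-1}$ in $\Theta_i$, and $h_i^{-1}h_j$ in $\Theta_i'$. So $\Theta_3=\Theta_3'$, and for $\{i,j\}=\{1,2\}$ the diagrams $\Theta_i$ and $\Theta_i'$ differ only in the label of $e_j$. The discrepancy is a commutator, hence a product of conjugates of meridians and their inverses. The signed number of conjugates of $\mu_0$ is the area that this commutator encloses in the universal cover of the torus. It is $\pm\det(h_1,h_2)$, with opposite signs for $i=1$ and $i=2$.

Expand $\Theta_i$ and $\Theta_i'$ into trees in the same way, opening first the bigons, then $e_i$, and then the last cycle next to $v$. This leaves the labeled part of $e_j$ untouched. Changing its label one meridian at a time, we express $\sum_i(\Theta_i'-\Theta_i)$ in the form $\sum\pm(T'-T)$. By \eqref{theta} and Theorem~\ref{alg}, twice this sum is zero in $\T_{n-1}$. Put $z=\sum\pm T^+$. It is the expansion of a sum of copies of $\Theta_1$ and $\Theta_2$, with one extra leg on $e_j$ for each meridian. By Claim~\ref{move}, there is a combination $y$ of trees decorated in $A'$ such that $2z-y$ vanishes in $E^\infty_n$.

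It remains to detect $z$. Let $\mathfrak g=\mathfrak{sl}_3$, with Cartan subalgebra $\mathfrak h$ and root lattice $\Lambda$. Let $R=\Q[A\otimes\Lambda]$, and let $a\in A$ act on $\mathfrak g\otimes R$ by multiplying the weight space $\alpha$ by the monomial $e^{a\otimes\alpha}$. The lifts of $U$ to $A\backslash\tilde M$ correspond to the cosets $Ag$.

Given a connected diagram over $\pi$, sum over those of its lifts to this cover whose legs all lie on the two arcs $A$ and $A\gamma$. There are at most two, and each is a diagram on two lines with labels in $A$. Apply the usual Lie algebra weight system, with the labels acting on the edges, to get an element of $\Uu(\mathfrak g)^{\otimes2}\otimes R$. On each factor, apply a linear projection $\Uu(\mathfrak g)\to\mathfrak h$ which kills $1$ and the root vectors. Call the result $W\in\mathfrak h\otimes\mathfrak h\otimes R$.

The function $W$ respects AS, IHX, and the STU relations among connected diagrams. For in a lift of $ab-ba$, either $a$ and $b$ lie on different arcs and the two terms cancel, or they lie on the same arc and we have a lift of $[a,b]$. So $W$ is defined on $\T_n$. We have $W(y)=0$, since each of the lifts in question has all its legs on one arc.

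To find $W(z)$ we may use the theta graphs. As $A\cap A'=1$, a lift must have its tail on $A\gamma$. It contributes only if the extra leg lies on $A$. This happens for the conjugates of $\mu_0$. It does not happen for those of $\mu_1$, since then $\tilde U$ would begin and end on the same boundary plane. The projected diagram has two Cartan legs, on $e_i$ and $e_j$, and these record the weights $\alpha_i$ and $\alpha_j$ of their edges. Identifying $A'$ with $A$ and $\mathfrak h$ with its dual, we find that $W(z)$ is a nonzero constant times
$$\det(h_1,h_2)\sum_{\alpha_1,\alpha_2}c_{\alpha_1\alpha_2}\,(\alpha_1\otimes\alpha_2-\alpha_2\otimes\alpha_1)\,e^{h_1\otimes\alpha_1+h_2\otimes\alpha_2}.$$
Each bigon contributes the Casimir eigenvalue of $\mathfrak g$ to the constant. The number $c_{\alpha_1\alpha_2}$ is the part of the value of the theta graph with those weights, and it is nonzero when $\alpha_1,\alpha_2$ are the two simple roots. Distinct pairs of weights give distinct monomials, because $h_1$ and $h_2$ are independent. So $W(2z-y)\ne0$. Replacing the $h_i$ by their powers gives infinitely many elements of the kernel with linearly independent values.
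\end{proof}

\section{Appendix}
We check here that $\Psi$ extends to diagrams with cycles. The argument is Bar-Natan's \cite[Theorem 6]{bn}, apart from the last case, in which the undecorated diagrams vanish but the decorated ones need not.

\begin{lemma}\label{loops}
A function on forests over $\pi$ which satisfies $\Psi(F)-\Psi(F')=\Psi(J)$ for every exchange extends to a homomorphism on $\A$.
\end{lemma}
\begin{proof}
Use induction on the number of trivalent vertices, and define the value of a diagram by applying STU at some leg. On forests this returns $\Psi$. We must compare two choices of leg. If they are adjacent to different vertices, both values are obtained by resolving both vertices. If they are adjacent to the same vertex $v$ and some leg is adjacent to another vertex, compare each with that leg. If all three edges at $v$ are legs and there is no other trivalent vertex, the diagram is a forest.

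In the remaining case, the third edge at $v$ branches as $[u_1,u_2]$. Detaching it leaves a chord, whose ends we write as $a\otimes b$. A free edge can be planted beside either end, with its label transported along the chord. Write $\{u,a\}=ua-au$. By induction, $\{u_i,a\}\otimes b$ and $-a\otimes\{u_i,b\}$ have the same value, wherever the other free edge has been planted. Using this twice,
$$\{u_1,\{u_2,a\}\}\otimes b=-\{u_1,a\}\otimes\{u_2,b\}=a\otimes\{u_2,\{u_1,b\}\}.$$
Antisymmetrizing in $u_1$ and $u_2$ gives $\{\{u_1,u_2\},a\}\otimes b=-a\otimes\{\{u_1,u_2\},b\}$. This says that the two resolutions at $v$ agree.

So the extension satisfies STU. For AS and IHX, apply STU along a path from a leg until one of the outer edges of the relation is a leg. The relation then becomes antisymmetry or the Jacobi identity for commutators.
\end{proof}

\end{document}
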